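\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\ue{{\bar u}}
\def\dd{{\mathsf d}}
\def\eps{\varepsilon}
\def\la{\lessapprox}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Failure of the inviscid limit]{Failure of the no-slip inviscid limit for shear-thinning fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vanishing viscosity limit for fluids of Carreau type with no-slip boundary conditions, in an arbitrary smooth bounded domain. For growth exponents $p<9/7$ in three dimensions and $p<14/13$ in two, we prove that the limit fails for every $C^1$ Euler flow which slips at the wall. There are unforced Leray-Hopf solutions whose initial data converge in $L^2$ and whose viscous dissipation tends to zero, but which do not converge to the Euler flow, even weakly. For the Newtonian equations in three dimensions we obtain the same failure for weak solutions with decreasing kinetic energy. The Newtonian Leray-Hopf problem is not settled here.
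\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^d$, with $d\in\{2,3\}$, be a smooth bounded domain. We compare the viscous and the ideal flows
\begin{align}
&\partial_t u+\ddiv(u\otimes u)-\ddiv S(Du)+\nabla\pi=0, &&\ddiv u=0, &&u|_{\partial\Omega}=0,\label{eq:NS}\\
&\partial_t\ue+\ddiv(\ue\otimes\ue)+\nabla\bar\pi=0, &&\ddiv\ue=0, &&\ue\cdot n|_{\partial\Omega}=0,\label{eq:E}
\end{align}
on a fixed interval $[0,T]$. Here $Du$ is the symmetric gradient, and the viscous stress $S=S_\nu$ maps symmetric matrices to symmetric matrices. The Navier-Stokes equations correspond to $S_\nu(A)=2\nu A$. The Carreau law $S_\nu(A)=2\nu(1+|A|^2)^{(p-2)/2}A$, with $1<p<2$, describes a fluid whose viscosity decreases at high shear.

A weak solution of \eqref{eq:NS} is a divergence-free field $u\in L^p(0,T;W^{1,p}_0)$, weakly continuous in $L^2$, which obeys the equation when tested with divergence-free $C^1$ fields vanishing on $\partial\Omega$. It is a Leray-Hopf solution if
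\begin{align}
\frac12\|u(t)\|_{L^2}^2+\int_{t'}^t\!\int_\Omega S(Du):Du\le\frac12\|u(t')\|_{L^2}^2
\label{eq:LH}
\end{align}
for almost every $t'$, including $t'=0$, and all $t\ge t'$.

In Kato's formulation~\cite{Kato}, the inviscid limit problem asks whether, for a smooth $\ue$ and Leray-Hopf solutions $u^\nu$,
\begin{align}
\|u^\nu(0)-\ue(0)\|_{L^2}\to0\qquad\text{implies}\qquad\|u^\nu-\ue\|_{L^\infty(0,T;L^2)}\to0
\label{eq:IL}
\end{align}
as $\nu\to0$. For Newtonian fluids, Kato showed that convergence is equivalent to the vanishing of the dissipation. Constantin, Kukavica, and Vicol~\cite{CKV} gave a one-sided criterion, which asks for no back-flow in the Euler trace and a lower bound on the vorticity near the wall. Convergence is known for a short time if the datum is analytic near the boundary~\cite{SC,Maekawa,KVW}. In the other direction, the Prandtl expansion may be unstable~\cite{GN}, but this instability is not seen in the energy norm. Vasseur and Yang~\cite{VY} bounded the size of a possible failure of \eqref{eq:IL}. Bardos, Sz\'ekelyhidi, and Wiedemann~\cite{BSW} showed that admissible weak solutions of the \emph{Euler} equations can separate from a smooth flow at a wall.

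We know of no counterexample to \eqref{eq:IL} for an unforced incompressible fluid with a local isotropic viscous stress in a fixed smooth domain. In this paper we construct one, in every domain and for every Euler flow which slips. We consider stresses which obey
\begin{align}
S(0)=0,\qquad |S(A)-S(B)|\le\mu(1+|A|+|B|)^{p-2}|A-B|,\qquad 1<p<p_d,
\label{eq:S}
\end{align}
where
\[
p_2=\frac{14}{13},\qquad p_3=\frac97 .
\]
The Carreau law satisfies the inequality with $\mu=C\nu$. Note that $p_d$ exceeds the exponent $2d/(d+2)$, above which $W^{1,p}$ is compact in $L^2$ and weak solutions exist for all data~\cite{DRW}.

\begin{theorem}\label{thm:main}
Assume that $S_\nu$ obeys \eqref{eq:S} with a fixed $p$ and with $\mu=\mu_\nu\to0$. Let $\ue\in C^1(\overline\Omega\times[0,T])$ solve \eqref{eq:E}, and let $t_0\in[0,T)$ be such that $\ue(t_0)$ does not vanish identically on $\partial\Omega$. Then there exist $c>0$ and, for all small $\nu$, Leray-Hopf solutions $u^\nu\in C([0,T];L^2\cap W^{1,p}_0)$ of \eqref{eq:NS} such that
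\begin{align}
&\lim_{\nu\to0}\|u^\nu(0)-\ue(0)\|_{L^2}=0,\label{eq:T1}\\
&\lim_{\nu\to0}\frac12\|u^\nu(t)\|_{L^2}^2=\frac12\|\ue(t)\|_{L^2}^2-c(t-t_0)_+,\label{eq:T2}\\
&\limsup_{\nu\to0}\int_\Omega(u^\nu(t)-\ue(t))\cdot\ue(t)\le-c(t-t_0)_+\label{eq:T3}
\end{align}
for all $t\in[0,T]$. These solutions obey \eqref{eq:LH} for all $t'\le t$, and
\begin{align}
\lim_{\nu\to0}\ \sup_{t\in[0,T]}\int_\Omega|S_\nu(Du^\nu):Du^\nu|=0.\label{eq:T4}
\end{align}
\end{theorem}

Thus the inviscid limit fails even in the weak topology, and Kato's criterion fails with it.

\begin{example}
The law $S_\nu(A)=2\nu\min\{1,(\nu|A|)^{p-2}\}A$ obeys \eqref{eq:S} with $\mu=C\nu^{p-1}$. This fluid is exactly Newtonian up to the shear rate $1/\nu$ of Kato's layer. For $\ue$ one may take the rigid rotation of a disc, which is steady, analytic, and without back-flow.
\end{example}

\begin{remark}
The slip assumption is necessary. Suppose that $\ue$ vanishes on $\partial\Omega\times[0,T]$, and that $S_\nu(A)$ is a nonnegative multiple of $A$. Then $\ue$ is a test field, and \eqref{eq:LH} gives the usual relative energy inequality with the extra integrand $S_\nu(Du):(D\ue-Du)$. This is nonpositive where $|Du|\ge|D\ue|$, and it is $\OO(\mu_\nu)$ elsewhere. Hence, for Carreau fluids with $p<p_d$, the implication \eqref{eq:IL} holds \emph{if and only if} the Euler flow does not slip.
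\end{remark}

For the Navier-Stokes equations we obtain the following weaker statement.

\begin{theorem}\label{thm:newton}
Let $d=3$ and $S_\nu(A)=2\nu A$, and let $\ue$ and $t_0$ be as in Theorem~\ref{thm:main}. For small $\nu$ there are weak solutions $u^\nu\in C([0,T];L^2\cap W^{1,5/4}_0)$ of \eqref{eq:NS}, with strictly decreasing kinetic energy, which obey \eqref{eq:T1}--\eqref{eq:T3}.
\end{theorem}

\begin{remark}
We do not decide \eqref{eq:IL} for Newtonian Leray-Hopf solutions. Theorem~\ref{thm:newton} gives no bound in $L^2_tH^1_x$. By Kato's theorem, a counterexample in that class would need a dissipation which does not vanish, in contrast with \eqref{eq:T4}. Also, our data depend on $\nu$, as is allowed in~\cite{Kato} but not in~\cite{CKV}, and we do not claim that the exponents $p_d$ are optimal.
\end{remark}

Both theorems follow from the next one. We write $f\equiv g$ if $\int_\Omega(f-g)\cdot\phi=0$ for every Lipschitz divergence-free $\phi$ vanishing on $\partial\Omega$, and we use the convention $(\ddiv B)_i=\partial_jB_{ij}$.

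\begin{theorem}\label{thm:h}
There is $C_0=C_0(d)$ with the following property. Let $v$ be a divergence-free field vanishing on $\partial\Omega$ and let $R$ be a symmetric matrix field, both smooth on $\overline\Omega\times[0,T]$. Let $E$ be Lipschitz on $[0,T]$, and assume that
\begin{align}
\partial_tv+\ddiv(v\otimes v+R)\equiv0,\qquad E(t)>\frac12\|v(t)\|_{L^2}^2+C_0\|R(t)\|_{L^1}.
\label{eq:sub}
\end{align}
Fix $\phi\in C^1(\overline\Omega\times[0,T])$, $\delta>0$, and $p$. Consider either
\begin{itemize}
\item[(A)] stresses $S$ which obey \eqref{eq:S}, or
\item[(B)] the stresses $S(A)=2\mu A$, with $d=3$ and $p=5/4$.
\end{itemize}
Then there are $\mu_0,K>0$ such that, whenever $\mu\le\mu_0$, the system \eqref{eq:NS} has a weak solution $u\in C([0,T];L^2\cap W^{1,p}_0)$ with
\[
\frac12\|u(t)\|_{L^2}^2=E(t),\qquad\|\nabla u(t)\|_{L^p}\le K,\qquad\Big|\int_\Omega(u(t)-v(t))\cdot\phi(t)\Big|\le\delta,\qquad t\in[0,T].
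\]
\end{theorem}

The proof is by convex integration~\cite{DS,BV}. On the torus, Burczak, Modena, and Sz\'ekelyhidi~\cite{BMS} used this method to construct Leray-Hopf solutions for $d\ge3$ and $p<2d/(d+2)$. To pass that exponent we use an idea of Bru\`e, Colombo, and Kumar~\cite{BCK}, who cancel the error by the time average of a single moving Lamb-Chaplygin dipole. They obtain periodic planar Euler flows in $W^{1,p}$ for $p<1+1/6500$. Nguyen and Wang~\cite{NW} adapted the idea to the periodic Navier-Stokes equations, with Hill's vortex and an exponent near $6/5$. Our temporal correctors are of the type used in~\cite{CL,BCK}, and the idea of a subsolution which loses momentum at the wall comes from~\cite{BSW}.

In the present scheme only the $L^1$ norms of the error and of its gradient are propagated, with no time regularity. The error is split into identical quanta of impulse, which are carried by vortices in an order given by a discrepancy theorem. The vortices are steered around all earlier ones, and the no-slip condition and the energy are restored at each step.

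In Section~\ref{sec:wall} we deduce Theorems~\ref{thm:main} and~\ref{thm:newton} from Theorem~\ref{thm:h}. The latter is proven in Section~\ref{sec:ci}, except for an estimate on the viscous stress, which is given in Section~\ref{sec:visc}.

Throughout, $\dd=\dist(\cdot,\partial\Omega)$, $n=\nabla\dd$ near the boundary, and $\PP$ is the Leray projector of $\Omega$. We fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ which equals $1$ near $0$ and is supported in $[0,1)$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:newton}}\label{sec:wall}

\subsection*{The wall stress}
Write $s=(t-t_0)_+$ and $\bar E=\frac12\|\ue\|_{L^2}^2$, which is constant in time. By continuity, there is $c_1>0$ such that $\int_{t_0}^t\int_{\partial\Omega}|\ue|^2\ge c_1s$ for $t\in[t_0,T]$. For a small $\kappa>0$, set $Q=0$ for $t\le t_0$ and
\[
Q=-\chi\Big(\frac{\dd}{\kappa s}\Big)(\ue\otimes n+n\otimes\ue),\qquad t>t_0.
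\]
Since $n$ is the inward normal and $\ue$ is tangent,
\[
\|Q\|_{L^1}\le C\kappa s,\qquad\|\ddiv Q\|_{L^2}\le C(\kappa s)^{-1/2},\qquad\int_\Omega\ue\cdot\ddiv Q=\int_{\partial\Omega}|\ue|^2+\OO(\kappa s).
\]

\subsection*{The response of the flow}
Let $\varphi$ vanish for $t\le t_0$ and solve the linearized Euler equations
\[
\partial_t\varphi+\PP\big(\ue\cdot\nabla\varphi+\varphi\cdot\nabla\ue+\kappa^2\ddiv Q\big)=0.
\]
The Galerkin method, with a basis of divergence-free $H^1$ fields tangent to $\partial\Omega$, gives a weakly continuous solution with values in $\PP L^2$. The energy estimate yields
\begin{align}
\|\varphi(t)\|_{L^2}^2\le C\kappa^3s.\label{eq:phi1}
\end{align}
Now test the equation with $\ue$. We have $\int\varphi\cdot(\partial_t\ue+\ue\cdot\nabla\ue)=0$ and $\int\varphi\cdot\nabla|\ue|^2=0$, so only the force remains, and
\begin{align}
\int_\Omega\varphi(t)\cdot\ue(t)\le-\kappa^2(c_1-C\kappa)s.\label{eq:phi2}
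\end{align}

\subsection*{Regularization}
Denote by a subscript $\iota$ a smooth average over the times $[t-\iota,t]$. The fields
\[
v'=\ue+\varphi_\iota,\qquad\mathcal F'=\ue\otimes\ue+(\ue\otimes\varphi+\varphi\otimes\ue+\kappa^2Q)_\iota
\]
belong to $C^1([0,T];\PP L^2)$ and $C([0,T];L^2)$ respectively, and $\partial_tv'+\ddiv\mathcal F'\equiv0$ weakly. By \eqref{eq:phi1} and the continuity of $\ue$,
\[
\|\mathcal F'-v'\otimes v'\|_{L^1}\le C\kappa^3s+o(1)\qquad\text{as }\iota\to0,
\]
uniformly in $t$. Approximate $v'$ and $\mathcal F'$ in these two spaces by a smooth divergence-free $v$ vanishing on $\partial\Omega$ and a smooth symmetric $\mathcal F$. Let $g$ solve the Stokes problem $-\Delta g+\nabla\pi=\partial_tv+\ddiv\mathcal F$ with zero boundary values. Then $g$ is smooth, and it is as small as we wish in $C([0,T];H^1)$. The tensor $R=\mathcal F-v\otimes v+2Dg$ satisfies the equation in \eqref{eq:sub}.

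Fix $\kappa$ small and put $c=c_1\kappa^2/2$. By \eqref{eq:phi1} and \eqref{eq:phi2}, for each $\delta>0$ we obtain a pair $(v,R)$ with $\|v(0)-\ue(0)\|_{L^2}\le\delta$ and
\[
\int_\Omega(v-\ue)\cdot\ue\le-cs+\delta,\qquad\frac12\|v\|_{L^2}^2+C_0\|R\|_{L^1}<\bar E-cs+\delta .
\]

\subsection*{Conclusion of the proof}
Apply Theorem~\ref{thm:h} with $\phi=\ue$ and $E(t)=\bar E-cs+\delta(1+T-t)$. The resulting solutions obey $\int(u-\ue)\cdot\ue\le-cs+2\delta$ and
\[
\|u(0)-\ue(0)\|_{L^2}^2=2E(0)+2\bar E-2\int_\Omega u(0)\cdot\ue(0)\le C\delta .
\]
In case (A) we also have $\int|S(Du):Du|\le\mu K^p\le\delta$ once $\mu$ is small in terms of $\delta$. Since $E'\le-\delta$, this gives \eqref{eq:LH} for all $t'\le t$. Both theorems follow by letting $\delta=\delta(\nu)$ tend to zero sufficiently slowly.

\section{Proof of Theorem~\ref{thm:h}}\label{sec:ci}

\subsection*{Parameters}
Let $\theta=1$ in case (A) and $\theta=3/5$ in case (B). Our assumptions on $p$ give
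\begin{align}
d+1+\theta>(2d+2+\theta)\Big(1+\frac1d-\frac1p\Big).\label{eq:exp}
\end{align}
We shall choose, in this order, $\eps\in(0,1/10)$, $\gamma_0\in(0,1]$, a small $\rho_0$, and $\mu_0$. For $q\ge0$ define
\begin{align*}
&\lambda_q=\rho_q^{-\eps/2},&&\rho_{q+1}=\rho_q/\lambda_q,&&\eta_q=\rho_q/\lambda_q^5,&&L_q=\log(1/\eta_q),\\
&\gamma_q=\gamma_0(\rho_q/\rho_0)^{\theta-2\eps},&&F_q=\rho_q^{\eps-1}\gamma_q/\gamma_0,&&P_q=\eta_q^{d+1+\theta},&&\tau_q=P_q/(F_qL_q^2),
\end{align*}
and $r_q=(P_q^2/\gamma_q)^{1/d}$. At step $q$, the missing energy will be of size $\gamma_q$, and the vortices will have impulse $P_q$, life span about $\tau_q$, and radius at least $r_q$.

The sequence $\tau_q$ decreases, while $L_q\rho_q/\tau_q$ and $\gamma_q/P_q$ increase. For small $\rho_0$,
\begin{align}
F_q\ge\rho_q^{\theta-\eps-1}\ge1,\qquad F_{q+1}\ge\lambda_q^{\eps}F_q,\qquad P_q\le r_q^{d/2},\qquad r_q\le\eta_q,\qquad\eta_q\ge\rho_{q+1}^2 .
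\label{eq:par}
\end{align}
By \eqref{eq:exp} we may fix $\eps$ so small that $P_qr_q^{d/p-d-1}$ is a constant times a positive power of $\rho_q$. Hence
\begin{align}
\sum_qP_qr_q^{d/p-d-1}<\infty.\label{eq:sum}
\end{align}

At step $q$ we write $X\la Y$ if $X\le C_\varsigma\rho_q^{-\varsigma}Y$ for every $\varsigma>0$. In this section the implicit constants do not depend on $q$, $\rho_0$, or $S$. In particular $q+L_q\la1$, and a gain of a fixed power of $\lambda_q$ absorbs the implicit factor when $\rho_0$ is small. Stresses are measured by
\[
[B]_\rho=\operatorname*{ess\,sup}_{t}\Big(\frac1\rho\|B\|_{L^1(\Omega)}+\|\nabla B\|_{L^1(\Omega)}\Big).
\]
We shall use the trace inequality
\begin{align}
\int_{\{\dd<s\}}|f|\lesssim s\|f\|_{W^{1,1}(\Omega)}.\label{eq:trace}
\end{align}

Let $\psi$ be a radial mollifier supported in the unit ball, with rescalings $\psi_\sigma$ of mass one. Let $\EE$ consist of the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$ with $i<j$. Each of them belongs to an orthonormal basis contained in $\EE$, and $\sum_{e\in\EE}e\otimes e=dI$. Every symmetric matrix can be written as $R=\sum_{e\in\EE}R^e\,e\otimes e$, with $R^e$ linear in $R$.

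\subsection*{Two correctors}
The Riesz transforms and $\PP$ are bounded on $W^{k,m}$ for $1<m<\infty$. We only apply them to fields whose relevant derivatives are bounded by powers of $1/\rho_q$. By interpolation with $m$ close to $1$, or by the Gagliardo-Nirenberg inequality with $m$ large, they then preserve our $L^1$ and $L^\infty$ bounds in the sense of $\la$.

First, errors need not be symmetric. If $B$ is Lipschitz in $x$ and vanishes on $\partial\Omega$, extend it by zero. The tensor $B^\sharp=2D\Delta^{-1}\ddiv B$ is symmetric, and $\ddiv B^\sharp\equiv\ddiv B$. It inherits the $L^1$ bounds on $B$ and $\nabla B$. We call this operation symmetrization.

Second, we restore the boundary condition by means of Kato's corrector~\cite{Kato}.

\begin{lemma}\label{lem:cor}
Let $h\le\sigma$ be positive powers of $\rho_q$. Let $M$ be smooth in $x$ and Lipschitz in $t$, with derivatives polynomially bounded as above, and with
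\[
\|\nabla^kM\|_{L^\infty}\la A_1\sigma^{1-k},\qquad\|\nabla^k\partial_tM\|_{L^1}\la A_2\sigma^{-k},\qquad k\ge0 .
\]
Then there are a divergence-free $z$ vanishing on $\partial\Omega$ and a symmetric $Z$ such that
\[
\partial_tz\equiv\ddiv(\partial_tM-Z),\qquad\|\nabla^kz\|_{L^\infty}\la A_1h^{-k},\qquad[Z]_h\la A_2h\sigma^{-2}.
\]
\end{lemma}

\begin{proof}
Set $\zeta=\PP\ddiv M$ and $A=\dd\,\chi(\dd/h)(\zeta\otimes n-n\otimes\zeta)$. Since $A$ is antisymmetric and $\ddiv A=\zeta$ on $\partial\Omega$, the field $z=\zeta-\ddiv A$ is divergence-free and vanishes there. We have $\|\nabla^k\zeta\|_{L^\infty}\la A_1\sigma^{-k}$, which gives the bound on $z$. By \eqref{eq:trace},
\[
[\partial_tA]_h\lesssim h\operatorname*{ess\,sup}_t\|\partial_t\zeta\|_{W^{1,1}}\la A_2h\sigma^{-2}.
\]
Take $Z=(\partial_tA)^\sharp$.
\end{proof}

\subsection*{The first approximation}
We begin with a Nash step, which adds an energy comparable to $\|R(t)\|_{L^1}$. Put $\rho_0=N^{-5}$. For a small $\iota>0$ and a large $C=C(d)$, the functions
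\[
a_e=\big(R^e+C(|R|^2+\iota^2)^{1/2}\big)^{1/2}
\]
are smooth, and $\ddiv R\equiv\ddiv\sum_e a_e^2\,e\otimes e$. Let $\tilde a_e=(1-\chi(N\dd))a_e$.

Choose unit vectors $k_e\perp e$. Choose also smooth $1$-periodic functions $g_e$ which have disjoint supports, vanish near the integers, and obey $\int_0^1g_e^2=2$. Let $H_e$ be a periodic primitive of $1-g_e^2/2$. Below, $g_e$ and $H_e$ are evaluated at $N^2t$. With $t_*=N^{-2}\lfloor N^2t\rfloor$, define
\begin{align*}
&\Phi_e=N^4k_e\cdot\big(x-(t-t_*)v(x,t)\big),\\
&A=N^{-4}\sum_eg_e\tilde a_e\sin\Phi_e\,(e\otimes k_e-k_e\otimes e),\qquad M=N^{-2}\sum_eH_e\tilde a_e^2\,e\otimes e .
\end{align*}
Lemma~\ref{lem:cor}, with $\sigma=A_1=N^{-1}$, $h=N^{-2}$, and $A_2=1$, gives $z$ and $Z$ with $|z|\la N^{-1}$ and $\|Z\|_{L^1}\la N^{-2}$. Set $w=\ddiv A$ and $u_0=v+w+z$. This field is smooth, divergence-free, and zero on $\partial\Omega$, with $|u_0|\lesssim1$ and $|\nabla u_0|\lesssim N^4$.

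Write $D_t=\partial_t+v\cdot\nabla$. Where $g_e\neq0$ we have $\nabla\Phi_e=N^4k_e+\OO(N^2)$ and $D_t\Phi_e=\OO(N^2)$. Therefore
\[
(D_tw+w\cdot\nabla v)_i=\partial_j\big(D_tA_{ij}-A_{il}\partial_lv_j+A_{lj}\partial_lv_i\big)
\]
is the divergence of a tensor of size $\OO(N^{-2})$. Moreover,
\[
w\otimes w+\partial_tM=\sum_e(\tilde a_e^2+\partial_{k_e}f_e)\,e\otimes e+\OO(N^{-2}),\qquad f_e=\frac{g_e^2\tilde a_e^2\sin2\Phi_e}{4N^4}.
\]
Here $\ddiv(\partial_{k_e}f_e\,e\otimes e)=\ddiv(\partial_ef_e\,e\otimes k_e)$ and $\partial_ef_e=\OO(N^{-2})$. Also $\|a_e^2-\tilde a_e^2\|_{L^1}\lesssim N^{-1}$. All of these tensors, and the products containing $z$, have gradients $\la N^4$ in $L^1$, and the nonsymmetric ones vanish on $\partial\Omega$. After symmetrization we obtain
\begin{align}
\partial_tu_0+\ddiv(u_0\otimes u_0+R_0')\equiv0,\qquad[R_0']_{\rho_0}\la N^4 .\label{eq:start}
\end{align}
Since $F_0=N^{5-5\eps}$, we have $[R_0']_{\rho_0}\le F_0/2$ for large $N$.

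As $N\to\infty$, the integrals of $u_0-v$ against $v$ and against $\phi$ tend to zero uniformly in $t$. We also have
\[
\frac12\|w\|_{L^2}^2\le C_0\big(\|R(t)\|_{L^1}+\iota|\Omega|\big)+o(1),
\]
and this defines $C_0(d)$. By \eqref{eq:sub} we may fix $\iota$, $\gamma_0$, and $K_0\ge3$ so that $\gamma_0\le E-\frac12\|u_0\|_{L^2}^2\le K_0\gamma_0$ for all large $N$.

\subsection*{The inductive statement}
A \emph{vortex of generation $j$} is a field $w(x,t)=a(t)U(x-X(t))$ with the following properties.
\begin{itemize}
\item The amplitude $a$ is Lipschitz on $[0,T]$ and vanishes outside an interval, during which we call $w$ alive.
\item On this interval the center obeys $\dd(X)\ge2\rho_{j+1}$ and $|\dot X|\le3L_j\rho_j/\tau_j$.
\item The profile $U$ is Lipschitz, divergence-free, supported in $\{|x|\le\rho_{j+1}\}$, and smooth off one sphere centered at the origin. Off this sphere,
\begin{align}
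|\nabla^kw|\le C_kP_j(r_j+|x-X|)^{-d-k},\qquad k\ge0.\label{eq:vortex}
\end{align}
\end{itemize}
The constants $C_k$ depend only on $K_0$ and on the fixed profiles chosen below.

We construct Lipschitz divergence-free fields $u_q$ vanishing on $\partial\Omega$, and symmetric tensors $R_q$, with the following properties. Here $\Sigma_q=\psi_{\rho_q}*({\bf1}_\Omega S(Du_q))$.
\begin{itemize}
\item[(H1)] $\partial_tu_q+\ddiv(u_q\otimes u_q-\Sigma_q+R_q)\equiv0$ and $[R_q]_{\rho_q}\le F_q$.
\item[(H2)] $\gamma_q\le E-\frac12\|u_q\|_{L^2}^2\le K_0\gamma_q$ on $[0,T]$.
\item[(H3)] $u_q=u_0+\sum_{j<q}(z_j+W_j)$, where $z_j\in C([0,T];C^2(\overline\Omega))$ obeys $|\nabla^kz_j|\le\eta_j^{1+\theta-k}$ for $k\le2$, and $W_j$ is a finite sum of vortices of generation $j$. At most ten of these are alive during any interval of length $2\tau_j$.
\end{itemize}
The viscosity enters only through the next lemma, which is proven in Section~\ref{sec:visc}.

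\begin{lemma}\label{lem:visc}
There is $C_*$, depending on $u_0$ and $\rho_0$ but not on $q$ or $S$, such that fields of the form {\rm(H3)} obey
\[
[\Sigma_0]_{\rho_0}\le C_*\mu,\qquad\|\nabla\Sigma_q\|_{L^1}\le C_*\mu F_q,\qquad[\Sigma_{q+1}-\Sigma_q]_{\rho_{q+1}}\le C_*\mu F_{q+1}.
\]
\end{lemma}

We take $\mu_0=1/(2C_*)$. Then (H1)--(H3) hold for $q=0$ with $R_0=R_0'+\Sigma_0$. Assume that they hold for some $q$. We drop the index $q$ from the parameters, and write
\[
\sigma=\rho/\lambda=\rho_{q+1},\qquad h=\rho/\lambda^2,\qquad\text{so that}\quad\rho h=\sigma^2 .
\]

\subsection*{Decomposition of the stress}
Let $g(\xi)=(\exp(-|\xi|)-\eta)_+$, which is supported in $[-L,L]$, and let $\vartheta(\xi)=\int_0^\xi g$. To a label $\alpha=(y,s,e)$ we associate a stress concentrated near a segment,
\[
\Theta_\alpha(x)=s\int_\RR g(\xi)^2\,\psi_\sigma\big(x-y-s\vartheta(\xi)e\big)\,d\xi\ e\otimes e .
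\]
Let $s_i=2^{-i}\rho$ for $0\le i\le m$, where $\sigma\le s_m<2\sigma$. We use the finite set of labels with $s\in\{s_i\}$, $e\in\EE$, and $y\in\Omega\cap h\mathbb Z^d$ such that $\dd(y)\ge10s$.

\begin{lemma}\label{lem:dec}
There are measurable $m_\alpha(t)\ge0$ and a scalar function $\pi$ such that
\[
R_q=\sum_\alpha m_\alpha\Theta_\alpha+\pi I+R^{(1)},\qquad\sum_\alpha m_\alpha\lesssim FL,\qquad[R^{(1)}]_\sigma\la F .
\]
\end{lemma}

\begin{proof}
Fix $t$, a direction $e$, and an orthonormal basis in $\EE$ containing $e$. In the corresponding coordinates put $\Lambda_s(x)=\prod_ls^{-1}(1-|x_l|/s)_+$. Then $\Lambda_{2s}=\varpi_s*\Lambda_s$, where $\varpi_s$ is a probability measure on $\{-s,0,s\}^d$. With $f=R_q^e$ and $f_i=f{\bf1}_{\Omega\cap\{\dd>20s_i\}}$, we have the telescoping sum
\[
f_m*\Lambda_{s_m}=\sum_{i=0}^mc_i*\Lambda_{s_i},\qquad c_0=f_0,\qquad c_i=f_i-f_{i-1}*\varpi_{s_i}.
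\]
By (H1) and \eqref{eq:trace}, the function $f_i$ differs by $\OO(s_iF)$ in $L^1$ both from $f$ and from its own translates by vectors of length $\OO(s_i)$. Since also $\|f\|_{L^1}\lesssim\rho F$, we get
\[
\|c_i\|_{L^1}\lesssim s_iF,\qquad[f-f_m*\Lambda_{s_m}*\psi_\sigma]_\sigma\lesssim F .
\]
Note that $c_i$ is supported in $\{\dd\ge20s_i\}$. Modulo the identity matrix, $-e\otimes e$ is the sum of $e'\otimes e'$ over the other basis vectors. We use this for the negative parts of the $c_i$, so that all coefficients become nonnegative.

Let $\Theta^0_\alpha$ be defined as $\Theta_\alpha$, but with $\exp(-|\xi|)$ in place of $g$. In that case $g=1-|\vartheta|$, and hence
\[
\Theta^0_{(y,s,e')}=s\int_{-1}^1(1-|\vartheta|)\,\psi_\sigma(x-y-s\vartheta e')\,d\vartheta\ e'\otimes e'.
\]
Thus, for each basis vector $e'$, the tensor $s(\Lambda_s*\psi_\sigma)\,e'\otimes e'$ is an average of $\Theta^0_{(y,s,e')}$ over points with $|y|\le2s$. We have therefore written $R_q$, up to a multiple of $I$ and an admissible error, as a nonnegative superposition of the $\Theta^0_\alpha$. The total weight is $\lesssim\sum_i\|c_i\|_{L^1}/s_i\lesssim FL$.

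Finally, round each $y$ to $h\mathbb Z^d$ and replace $\Theta^0$ by $\Theta$. The replacement changes $\vartheta$ by $\OO(\eta L)$, and $g^2$ by $\OO(\eta)$ in $L^1$. Per unit weight, the error in $[\,\cdot\,]_\sigma$ is $\lesssim\rho(h+\eta L)\sigma^{-2}\lesssim1$.
\end{proof}

\subsection*{The schedule}
We use the following theorem of Tijdeman~\cite{Tij}. Given a sequence of probability vectors $(\omega_{\alpha,l})_\alpha$ on a finite set, there are labels $\alpha_l$ such that
\[
\Big|\sum_{l\le k}\omega_{\alpha,l}-\#\{l\le k:\alpha_l=\alpha\}\Big|\le1\qquad\text{for all }\alpha\text{ and }k .
\]
Let $I_l=[(l-1)\tau,l\tau]$ and $\omega_{\alpha,l}=P^{-1}\int_{I_l\cap[0,T]}m_\alpha$. These weights sum to at most $CFL\tau/P\le1$. We complete them with an idle label and apply the theorem.

Suppose that $\alpha_l=(y,s,e)$ is not idle, and let $t_l$ be the midpoint of $I_l$. For $t\in I_l$ put $\xi=2L(t-t_l)/\tau$ and
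\[
a=Pg(\xi),\qquad X^0=y+s\vartheta(\xi)e,\qquad\ell^d=\frac{c_dP\tau}{2Ls},\qquad c_d=\frac{d-1}{|\mathbb S^{d-1}|}.
\]
Then $\dot X^0=c_d\ell^{-d}a\,e$, and
\begin{align}
|\dot X^0|\le\frac{2L\rho}{\tau},\qquad|\dot a|\la F,\qquad P^2\ell^{-d}\la F\rho=\frac{\rho^\eps\gamma}{\gamma_0}.\label{eq:nom}
\end{align}
The last bound gives $\ell\ge r$, while $\ell^d\lesssim P^2/\sigma$ gives $\ell\le\eta$. For a path $X$ define
\[
\Xi_X=c_d\ell^{-d}a^2\,\psi_\sigma(x-X)\,e\otimes e,
\]
and set $a=0$ and $\Xi_X=0$ in the idle slots. A change of variables shows that $\int_{I_l}\Xi_{X^0}\,dt=P\Theta_{\alpha_l}$. Hence the tensor
\[
M(t)=\int_0^t\Big(\sum_\alpha m_\alpha\Theta_\alpha-\Xi_{X^0}\Big)dt'
\]
is, at the end of each slot, a combination of the $\Theta_\alpha$ with coefficients of size at most $P$.

We have $|\nabla^k\Theta_\alpha|\lesssim\sigma^{1-d-k}$. A given point lies in the support of $\Theta_\alpha$ for $\la\rho\sigma^{d-1}h^{-d}=\lambda^{d+1}$ labels. Within a slot, $\nabla^kM$ changes by $\OO(P\sigma^{1-d-k})$. Consequently,
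\[
\|\nabla^kM\|_{L^\infty}\la P\lambda^{d+1}\sigma^{1-d-k},\qquad\|\nabla^k\partial_tM\|_{L^1}\la F\rho\,\sigma^{-k}.
\]
Since $P\lambda^{d+1}\sigma^{-d}=\lambda^{1-3d}\eta^{1+\theta}$, Lemma~\ref{lem:cor} yields $z=z_q$ and $Z$ with
\begin{align}
\partial_tz\equiv\ddiv\Big(\sum_\alpha m_\alpha\Theta_\alpha-\Xi_{X^0}-Z\Big),\qquad[Z]_\sigma\la F,\qquad|\nabla^kz|\le\eta^{1+\theta-k}\quad(k\le2).
\label{eq:z}
\end{align}

\subsection*{Placing a vortex}
Let $u$ be $u_q+z$, possibly with vortices of generation $q$ added, at most ten of which are alive in any interval of length $2\tau$. By (H3), \eqref{eq:par}, and \eqref{eq:vortex},
\begin{align}
\|u\|_{L^1}\lesssim1,\qquad\|\nabla u\|_{L^1}\la\rho^{-1},\qquad\|u\|_{L^\infty}\la\gamma/P .\label{eq:u}
\end{align}
At points whose distance from all living centers is at least $\eta$, the bound $P_j\le r_j^{d/2}$ gives
\begin{align}
|u|+\eta|\nabla u|\la\eta^{-d/2}.\label{eq:far}
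\end{align}

\begin{lemma}\label{lem:place}
Let $X^0$ be a path in $\{\dd\ge5\sigma\}\subset\Omega$, defined on an interval $I\subset[0,T]$ of length at most $2\tau$, with $|\dot X^0|\le2L\rho/\tau$. There is a path $X$ such that, with $\beta(t)=u(X(t),t)$,
\[
\dot X=\dot X^0+\beta,\qquad|X-X^0|\le2h,\qquad|\dot X|\le3L\rho/\tau,
\]
and such that every vortex $w$ of generation $q$ with center $X$ obeys
\[
[w\otimes(u-\beta)]_\sigma\la1,\qquad\Big|\int_\Omega u\cdot w\Big|\la\sigma .
\]
\end{lemma}

\begin{proof}
There are $\la1$ centers $Y$ of vortices in $u$ alive during $I$. Each curve $Y-X^0$ has length $\la\rho$. The $3\eta$-neighborhoods of these curves thus have total measure $\la\rho\eta^{d-1}\le h^d/\lambda$. Choose a point $y_0$ outside them with $|y_0|\le h$, and solve the equation for $X$ with the initial value $X^0+y_0$.

As long as $|X-X^0-y_0|\le\eta$, the point $X$ is at distance at least $2\eta$ from the living centers. By \eqref{eq:far}, the accumulated drift is then $\la\tau\eta^{-d/2}\le\eta^2$. So this condition persists on all of $I$, the bounds on $X$ follow, and \eqref{eq:far} holds in the ball $B_\eta(X)$.

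In this ball $|u-\beta|\la\eta^{-1-d/2}|x-X|$. By \eqref{eq:vortex}, the ball contributes $\la P\eta^{-1-d/2}\le1$ to the norm. Outside the ball, $|w|\lesssim\eta$ and $|\nabla w|\lesssim1$. There we use \eqref{eq:u} and $\sigma^d|\beta|\la\sigma^d\eta^{-d/2}\le1$. This proves the first estimate. The second follows by taking the trace, since $\int w=0$.
\end{proof}

We use the lemma through the identity
\begin{align}
\ddiv(w\otimes u+u\otimes w)=\beta\cdot\nabla w+\ddiv\big(w\otimes(u-\beta)+(u-\beta)\otimes w\big).\label{eq:cross}
\end{align}

\subsection*{The travelling vortices}
Let $V$ be the Lamb-Chaplygin dipole if $d=2$, and Hill's vortex if $d=3$, with unit radius and direction $e$; see~\cite[\S165]{Lamb}. It is Lipschitz, divergence-free, and smooth up to the unit sphere from either side. We normalize it so that $V=-\nabla\partial_e\Gamma$ for $|x|>1$, where $\Delta\Gamma=\delta_0$. It is then an Euler flow which travels with speed $c_d$. Hence, for $V_\ell=\ell^{-d}V(\cdot/\ell)$, the field $\ddiv(V_\ell\otimes V_\ell)-c_d\ell^{-d}\partial_eV_\ell$ is a gradient. Set
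\[
U=V_\ell-\big(\psi_\sigma e-\nabla\partial_e\Gamma*\psi_\sigma\big).
\]
This field is divergence-free. It is supported in $\{|x|\le\sigma\}$, because $\Gamma*\psi_\sigma=\Gamma$ outside that ball. Moreover,
\[
|\nabla^k(U-V_\ell)|\lesssim(\sigma+|x|)^{-d-k},\qquad|\nabla^kU|\lesssim(\ell+|x|)^{-d-k}.
\]

In each slot which is not idle, take the path $X$ given by Lemma~\ref{lem:place} for $u=u_q+z$, and put $w=aU(x-X)$. These are vortices of generation $q$, and they vanish at the ends of the slots. With $U$ and $V_\ell$ evaluated at $x-X$, we have $U=\ddiv((x-X)\otimes U)$. Using $\dot X=c_d\ell^{-d}a\,e+\beta$, we find
\begin{align}
\partial_tw+\beta\cdot\nabla w+\ddiv(w\otimes w)\equiv\ddiv\Big(\Xi_X+\dot a\,(x-X)\otimes U+a^2(U\otimes U-V_\ell\otimes V_\ell)\Big).\label{eq:w}
\end{align}
By \eqref{eq:nom}, and since $P\le\ell^{d/2}\le\ell$,
\begin{align*}
&[\Xi_X-\Xi_{X^0}]_\sigma\la F\rho h\sigma^{-2}=F,\qquad[\dot a\,(x-X)\otimes U]_\sigma\la F,\\
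&[a^2(U\otimes U-V_\ell\otimes V_\ell)]_\sigma\la P^2\sigma^{-d}\ell^{-1}\le1 .
\end{align*}
In addition, \eqref{eq:z} and \eqref{eq:u} give $[z\otimes u_q]_\sigma+[z\otimes z]_\sigma\la1$.

Now add (H1), \eqref{eq:z}, and \eqref{eq:w}, and use Lemma~\ref{lem:dec} and \eqref{eq:cross}. The term $\sum m_\alpha\Theta_\alpha$ cancels. After symmetrizing $\dot a\,(x-X)\otimes U$, we see that $\tilde u=u_q+z+w$ obeys
\begin{align}
\partial_t\tilde u+\ddiv(\tilde u\otimes\tilde u-\Sigma_q+\tilde R)\equiv0,\qquad[\tilde R]_\sigma\la F .\label{eq:tilde}
\end{align}

\subsection*{Correction of the energy}
By \eqref{eq:nom}, \eqref{eq:z}, and Lemma~\ref{lem:place}, the energies of $\tilde u$ and $u_q$ differ by $\la F\rho=\rho^\eps\gamma/\gamma_0$. Hence (H2) shows that
\[
B(t)=\Big(E(t)-\frac12\|\tilde u(t)\|_{L^2}^2-2\gamma_{q+1}\Big)^{1/2}\qquad\text{satisfies}\qquad\frac\gamma2\le B^2\le2K_0\gamma .
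\]
Testing \eqref{eq:tilde} with $\tilde u$, and using Lemma~\ref{lem:visc} and \eqref{eq:u}, we obtain
\begin{align}
\Big|\frac{d}{dt}B^2\Big|\lesssim1+\|\tilde u\|_{L^\infty}\|\nabla(\tilde R-\Sigma_q)\|_{L^1}\la\frac{F\gamma}{P}.\label{eq:B}
\end{align}

Let $G$ be a smooth steady Euler flow supported in the unit ball, with $\|G\|_{L^2}^2=2$. For $d=2$ we take a circular flow. For $d=3$ such a flow exists by a theorem of Gavrilov~\cite{Gav}. Choose smooth functions $\chi_l(t)$, supported in $((l-1)\tau,(l+1)\tau)$, with $\sum_l\chi_l^2=1$ and $|\dot\chi_l|\lesssim1/\tau$.

Fix two distinct points of $\Omega$, independent of $q$, one for even $l$ and one for odd $l$. Apply Lemma~\ref{lem:place} to these constant paths, with $u=\tilde u$, to obtain paths $Y_l$. Set
\[
b_l=\chi_lB\,r^{-d/2}\,G\Big(\frac{x-Y_l}{r}\Big),\qquad u_{q+1}=\tilde u+\sum_lb_l .
\]
Since $\gamma^{1/2}r^{d/2}=P$, the $b_l$ are vortices of generation $q$, and (H3) holds for $u_{q+1}$. They have disjoint supports, so that
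\[
E-\frac12\|u_{q+1}\|_{L^2}^2=2\gamma_{q+1}-\sum_l\int_\Omega\tilde u\cdot b_l .
\]
The sum is $\la\sigma$, while $\gamma_{q+1}\ge\gamma_0\sigma^{1-2\eps}$. This proves (H2) at step $q+1$.

Since $G$ is steady,
\[
\partial_tb_l+\dot Y_l\cdot\nabla b_l+\ddiv(b_l\otimes b_l)\equiv\ddiv\Big((\chi_lB)'\,r^{-d/2}\,(x-Y_l)\otimes G\Big(\frac{x-Y_l}r\Big)\Big).
\]
By \eqref{eq:B}, the norm $[\,\cdot\,]_\sigma$ of the last tensor is
\[
\lesssim r^{d/2}\,\|(\chi_lB)'\|_{L^\infty}\la\frac P\tau+\frac P\gamma\cdot\frac{F\gamma}P\la F .
\]
We symmetrize it and use \eqref{eq:cross} once more. Thus $u_{q+1}$ obeys \eqref{eq:tilde} with a symmetric stress $R'$ such that $[R']_\sigma\la F$. Since $F_{q+1}\ge\lambda^\eps F$, we have $[R']_\sigma\le F_{q+1}/2$. By Lemma~\ref{lem:visc}, (H1) holds with $R_{q+1}=R'+\Sigma_{q+1}-\Sigma_q$. This completes the induction.

\subsection*{Conclusion of the proof}
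From (H3) and \eqref{eq:vortex} we have, uniformly in time,
\begin{align*}
&\|u_{q+1}-u_q\|_{L^1}\lesssim\eta_q,\qquad\|u_{q+1}-u_q\|_{L^2}\lesssim\eta_q+\gamma_q^{1/2},\\
&\|\nabla(u_{q+1}-u_q)\|_{L^p}\lesssim\eta_q^\theta+P_qr_q^{d/p-d-1}.
\end{align*}
By \eqref{eq:sum}, the sequence $u_q$ converges in $C([0,T];L^2\cap W^{1,p}_0)$. The limit $u$ obeys a bound $K$ which does not depend on $S$. We have $\|R_q\|_{L^1}\le F_q\rho_q\to0$, and $\Sigma_q\to S(Du)$ in $C([0,T];L^1)$ because $S$ is Lipschitz. Hence $u$ is a weak solution, and its energy equals $E$ by (H2). Finally, $\int(u_0-v)\cdot\phi$ and $\sum_q\eta_q$ tend to zero with $\rho_0$, which gives the last assertion of the theorem.

\section{The viscous stress}\label{sec:visc}

It remains to prove Lemma~\ref{lem:visc}. In this section constants may depend on $u_0$ and $\rho_0$, so the bound on $\Sigma_0$ is clear. Fix $t$, and let
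\[
f_q={\bf1}_\Omega S(Du_q),\qquad\omega_q=\sup_{|y|\le\rho_q}\|f_q(\cdot+y)-f_q\|_{L^1(\RR^d)} .
\]
We claim that
\begin{align}
\|f_{q+1}-f_q\|_{L^1}+\omega_q\le C\mu\rho_q^{\theta-\eps/2}.\label{eq:claim}
\end{align}
The lemma follows from this claim. Indeed, $\|\Sigma_q-f_q\|_{L^1}\le\omega_q$ and $\|\nabla\Sigma_q\|_{L^1}\le C\omega_q/\rho_q$. On the other hand, \eqref{eq:par} gives $\rho_q^{\theta-\eps/2}\le\rho_qF_q$ and $\rho_q^{\theta-\eps/2}\le\rho_{q+1}^{\theta-\eps}\le\rho_{q+1}F_{q+1}$.

\subsection*{The Newtonian case}
In case (B), the bound \eqref{eq:sum} gives $P_j\le Cr_j^{8/5}=Cr_j^{1+\theta}$. The gradient of a vortex of generation $j$ has $L^1$ norm at most $CP_j/r_j\le Cr_j^\theta$. Its total variation, including the jump on the sphere, is at most $CP_j/r_j^2\le Cr_j^{\theta-1}$. The function ${\bf1}_\Omega\nabla z_j$ obeys the same bounds with $\eta_j$ in place of $r_j$.

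The $L^1$ bounds control $f_{q+1}-f_q$. Since $\min\{r^\theta,\rho r^{\theta-1}\}\le\rho^\theta$, we also get $\omega_q\le C\mu(1+q)\rho_q^\theta$. This proves \eqref{eq:claim}.

\subsection*{The shear-thinning case}
In case (A) we have $\theta=1$. Since $p<3/2$, the condition \eqref{eq:S} implies
\[
|S(A)-S(B)|\le\mu\min\{|A-B|,|A-B|^{1/2}\}.
\]
We use the first bound for $z_q$. We use the second for the vortices of generation $q$, which obey $\int|\nabla w|^{1/2}\le CP_q^{1/2}\le C\eta_q$. Thus $\|f_{q+1}-f_q\|_{L^1}\le C\mu\eta_q$.

For $\omega_q$ we bound the total variation of $S(Du_q)$. Write $Du_q=A'+A''$, where $A''$ is the contribution of the at most $10q$ living vortices. The part $A'$ is bounded by $C$ and has Lipschitz constant at most $C(1+q)$. Extend it with the same bounds to a cube $\mathcal Q$ containing the unit neighborhood of $\Omega$.

Let $\varrho(x)$ be the minimum of $r_j+|x-X|$ over the living vortices. Off their spheres, \eqref{eq:vortex} gives
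\[
|\nabla^kA''|\le C_k\rho_q^{-C_1}\varrho^{-k},
\]
with $C_1$ independent of $k$. Fix $k\ge2$ with $C_1/k\le\eps/4$.

Consider a segment $\mathcal L$ crossing $\mathcal Q$ in a coordinate direction. Partition it dyadically around the projection of each center, and also cut it at the spheres. This gives at most $C(1+q)L_q$ intervals $J$ with $|J|\le\inf_J\varrho$. Divide each of them into $\lceil\rho_q^{-\eps/4}\rceil$ equal pieces.

On each piece, Taylor's formula provides a polynomial $\mathsf T$ of degree less than $k$ such that $A''-\mathsf T$ has size and variation at most $C$. By \eqref{eq:S}, the variation of $S(A'+A'')$ on the piece is at most
\[
C\mu\Big(1+q+\sum_{i,j}\int(1+|\mathsf T_{ij}|)^{p-2}|\mathsf T_{ij}'|\Big)\le C\mu(1+q)\sup_{\mathcal L}(1+|A''|)^{p-1},
\]
because each entry of $\mathsf T$ has fewer than $k$ intervals of monotonicity. The same quantity bounds each of the at most $20q$ jumps. Next, $P_j\le r_j^{d/2}$ and \eqref{eq:vortex} give
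\[
\sup_{\mathcal L}|A''|^{p-1}\le C\sum_X\dist(X,\mathcal L)^{-(1+d/2)(p-1)}.
\]
The exponent $(1+d/2)(p-1)$ is less than $d-1$, so we may integrate over parallel segments. We conclude that the total variation of $S(A'+A'')$ in $\mathcal Q$ is at most
\[
C\mu(1+q)^3L_q\,\rho_q^{-\eps/4}\le C\mu\rho_q^{-\eps/2}.
\]
Finally, $A''$ vanishes within distance $\rho_q$ of $\partial\Omega$, so the factor ${\bf1}_\Omega$ adds at most $C\mu\rho_q$ to $\omega_q$. Hence $\omega_q\le C\mu\rho_q^{1-\eps/2}$. This proves \eqref{eq:claim}, and with it the lemma.

\end{document}
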